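# Left properness for algebras over nonsymmetric operads, without trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muro proved that algebras over an excellent nonsymmetric operad are left proper relative to the algebras with cofibrant underlying object. He also proved that excellence passes along cofibrations of operads, using a filtration of enveloping operads by decorated trees. We give a short, self-contained proof that uses no trees. The main observation is that adjoining one operation to an operad amounts, on algebras, to a sequence of cell attachments over the old operad.

## 1. Statements

We work in the setting of [M1, M2, M3].

- $\mathcal V$ is a closed symmetric monoidal model category.
- $\mathcal C$ is a biclosed monoidal model category, not necessarily symmetric.
- Both are cofibrantly generated, by maps with presentable sources.
- $z\colon\mathcal V\to\mathcal C$ is a central, strong monoidal, left Quillen functor. We write $U\otimes X$ for $z(U)\otimes X$.

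Operads are nonsymmetric and live in $\mathcal V$. Their algebras live in $\mathcal C$, and weak equivalences of algebras are detected there.

A *cofibration* of algebras is a retract, under its source, of a transfinite composite of pushouts of free maps on cofibrations of $\mathcal C$. Cofibrations of operads are defined likewise, from cofibrations of $\mathcal V$ placed in a single arity. These are the cofibrations of the usual transferred model structures. We will use neither those model structures nor the monoid axiom.

The word **good** has one of the following two meanings, fixed throughout.

- **Case I.** Good means cofibrant.
- **Case II.** Good means *pseudo-cofibrant*: $X\otimes-$ and $-\otimes X$ preserve cofibrations. Here we assume the *strong unit axiom*: for a cofibrant replacement $\tilde{\mathbb I}\to\mathbb I$ of the unit of $\mathcal C$ and every good $X$, the maps $\tilde{\mathbb I}\otimes X\to X\leftarrow X\otimes\tilde{\mathbb I}$ are weak equivalences.

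An algebra is good if its underlying object is good.

The *latching map* of a cube $K\colon\{0<1\}^n\to\mathcal C$ at a vertex $x$ is $\operatorname{colim}_{y<x}K(y)\to K(x)$. The *corner map* is the latching map at $(1,\dots,1)$. A cube is *good* if its initial vertex is good and its latching maps at all other vertices are cofibrations.

An $\mathcal O$-algebra $A$ has *enveloping functors* $\mathcal O_A(X_1,\dots,X_n)$, $n\ge0$, whose definition is recalled in §4. When $\mathcal C=\mathcal V$ they are $\mathcal O_A(n)\otimes X_1\otimes\dots\otimes X_n$, where $\mathcal O_A(n)$ is the enveloping operad.

**Definition** (Muro). An operad $\mathcal O$ is *excellent* if the following hold.

- **(E1)** For every good algebra $A$ and all cofibrations $f_1,\dots,f_n$ between good objects, the cube $\mathcal O_A(f_1,\dots,f_n)$ is good. Its latching map at $x$ is a trivial cofibration if some $f_i$ with $x_i=1$ is trivial.
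- **(E2)** A weak equivalence $A\to A'$ of good algebras induces weak equivalences $\mathcal O_A(X_1,\dots,X_n)\to\mathcal O_{A'}(X_1,\dots,X_n)$ for all good $X_i$.

In Case I this is [M3, Definition 3.8]. In Case II it is what [M3, Remark 3.16] calls very strongly pseudo-excellent.

**Theorem A.** *The initial operad and the associative operads $\mathtt{Ass}$ and $\mathtt{uAss}$ are excellent.*

*Let $\mathcal O$ be any excellent operad and $\mathcal O\to\mathcal P$ a cofibration, possibly the identity. Let $\psi\colon A\to B$ be a cofibration of $\mathcal P$-algebras with $A$ good. Then $\psi$ is a cofibration in $\mathcal C$. Moreover, for every weak equivalence $\varphi\colon A\to A'$ to a good $\mathcal P$-algebra, the map $B\to A'\cup_AB$ is a weak equivalence.*

**Theorem B** (Case I). *If $\mathcal O$ is excellent and $\mathcal O\to\mathcal P$ is a cofibration, then $\mathcal P$ is excellent.*

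### Previous work

Theorem A is the main theorem of Muro's correction [M3, Theorem 3.11], combined with its Propositions 3.9, 3.10 and 3.15. It contains the corrected left properness theorems [M2, Theorems 1.13, 8.1 and D.13].

Theorem B is [M3, Proposition 3.15], which also assumes that each $\mathcal O(n)$ is cofibrant. It gives homotopy invariance of the enveloping functors of a cofibrant operad. Muro reaches Case II of Theorem A through a pseudo-cofibrant variant of Theorem B. We prove Case II directly and do not treat that variant.

Earlier results on left properness are due to Rezk [Re], for cofibrant simplicial theories, and to Spitzweck [Sp], for cofibrant symmetric operads. Fresse [Fr, §17.4] proved homotopy invariance of enveloping operads in chain complexes. Carmona [Ca, §3 and Proposition 4.29] extended Muro's tree method to coloured symmetric operads.

### What is new

The hard step in [M3] concerns an operad $\mathcal P$ obtained from $\mathcal O$ by attaching a cell. There $\mathcal P_A$ is built from $\mathcal O_A$ by a filtration indexed by levelled, labelled trees with forbidden subtrees. This is Proposition 2.7 of [M3], modelled on the computation in its Proposition 2.6. The filtration is then analysed through a homotopy theory of composites of multivariable functors.

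We replace this step by a single recursion, Lemma 3.1, which is verified by a universal property. We never need to describe a free operad or a pushout of operads explicitly, or to compose enveloping functors.

For cofibrant operads, left properness is completely proved by the end of §3, without any enveloping functors. Section 4 finishes Theorem A, and §5 deduces Theorem B with no cofibrancy hypothesis on the $\mathcal O(n)$. No result of [M3] is used.

### Standard facts

We use the following from [Ho].

- *Ken Brown's lemma* (1.1.12). A functor that sends trivial cofibrations between cofibrant objects to weak equivalences preserves weak equivalences between cofibrant objects.
- *The gluing lemma* (5.2.6). An objectwise weak equivalence between spans of cofibrant objects, whose right-hand legs are cofibrations, induces a weak equivalence of pushouts.
- *Diagrams on a direct category* (5.1.3–5.1.6). These form a model category with objectwise weak equivalences. A map is a (trivial) cofibration exactly when its relative latching maps are. The colimit functor is left Quillen.

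## 2. Pairs

A *pair* is a map $X=(X^0\to X^1)$ in $\mathcal C$. Colimits and tensor products of pairs are formed componentwise, and a pair of algebras is a morphism of algebras. We regard objects of $\mathcal C$ as identity pairs.

A pair is *good* if it is a weak equivalence between good objects. A **good cofibration** is a map between good pairs whose two components are cofibrations. This notion lets us prove cofibrancy and homotopy invariance together.

**Lemma 2.1.**

(a) *Good objects are closed under tensor products, coproducts and retracts. A cofibration with good source has good target. Tensoring with a good object preserves cofibrations, and preserves weak equivalences between good objects.*

(b) *Good cofibrations are closed under transfinite composition, retracts, and pushout along maps to good pairs. If $j$ is a good cofibration, so is its tensor power $j^{\otimes n}$ for $n\ge1$.*

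(c) *Given a vertexwise weak equivalence between good $n$-cubes, $n\ge1$, the two corner maps form a good cofibration.*

*Proof.* In Case I these follow from the pushout-product axiom and the standard facts. For $j^{\otimes n}$, change one factor at a time.

Consider Case II, and write $\square$ for the pushout product. If $i\colon X\to X'$ and $k$ are cofibrations, then $X'\otimes k$ is a pushout of $X\otimes k$ followed by $i\square k$. The same holds on the other side, so $X'$ is good if $X$ is. The other closure properties of good objects are immediate. Hence all objects in (b) and (c) are good. In (c), note that the source of each corner map receives a cofibration from the initial vertex.

The functor $Q=-\otimes\tilde{\mathbb I}$ preserves colimits and cofibrations, and sends good objects to cofibrant ones. It preserves and reflects weak equivalences between good objects. Applying $Q$ reduces the assertions about weak equivalences of colimits to Case I. For tensor products of good objects, use the natural weak equivalence $(\tilde{\mathbb I}\otimes X)\otimes(Y\otimes\tilde{\mathbb I})\to X\otimes Y$. ∎

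Given $f\colon Y\to Z$ and an attaching map $Y\to A$, write $\bar f\colon A\to A\cup f$ for the pushout of $f$. The next lemma handles cells whose source need not be good.

**Lemma 2.2.** *Let $u$ be a cofibration in $\mathcal C$ and $k$ a good cofibration. Let $f$ be $u$ or $u\square k$. For any attaching map to a good pair $A$, the map $\bar f$ is a good cofibration.*

*Proof.* The components of $\bar f$ are cofibrations. So it suffices to show that both maps
$$A^0\cup f^0\to A^1\cup f^0\to A^1\cup f^1$$
are weak equivalences. The first is the pushout of $A^0\to A^1$ along a cofibration between good objects, so Lemma 2.1(b) applies. If $f=u$, the second is the identity.

Let $f=u\square k$. After applying $Q$ in Case II, we may assume that $k^0$ and $k^1$ are cofibrations between cofibrant objects, that is, cofibrant diagrams on $\{0<1\}$. For an arrow $h\colon S\to T$ over $k^1$, put $G(h)=A^1\cup(u\square h)$.

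A map over $k^1$ from $h$ to $h'\colon S'\to T'$ induces a map $G(h)\to G(h')$, which is a pushout of $u\square(T\cup_SS'\to T')$. So $G$ preserves trivial cofibrations. By Ken Brown's lemma, $G(k^0)\to G(k^1)$ is a weak equivalence. ∎

## 3. Adjoining an operation

Let $FX=\coprod_n\mathcal O(n)\otimes X^{\otimes n}$ be the free $\mathcal O$-algebra. The functor $F$ preserves filtered colimits and reflexive coequalizers, so these colimits of algebras are computed in $\mathcal C$.

Given an algebra $A$, a map $f\colon Y\to Z$ and an attaching map $Y\to A$, let
$$A[f]=A[f]_{\mathcal O}=A\cup_{FY}FZ$$
be the pushout of algebras. By its universal property, $A[f]=A[\bar f]$, where $\bar f$ is attached along the identity of $A$.

Suppose that $\mathcal P$ is obtained from $\mathcal O$ by attaching one cell $u\colon U\to V$ in arity $n$, along a map $U\to\mathcal O(n)$. Every $\mathcal O$-algebra $X$ then has an action map $a_X\colon U\otimes X^{\otimes n}\to X$. Algebra structures are operad maps to the endomorphism operad. Hence a $\mathcal P$-algebra is an $\mathcal O$-algebra $X$ with a map
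$$m_X\colon V\otimes X^{\otimes n}\to X$$
extending $a_X$. A $\mathcal P$-map is an $\mathcal O$-map that preserves $m$.

To construct $A[f]_{\mathcal P}$, we start from $A[f]_{\mathcal O}$ and freely adjoin the missing values of $m$. This creates new elements, so we repeat. The construction is in the spirit of Kelly's free algebra sequence [Ke].

**Lemma 3.1.** *For such a $\mathcal P$ and a $\mathcal P$-algebra $A$, the algebra $A[f]_{\mathcal P}$ is the colimit of a natural sequence of $\mathcal O$-algebra maps $j_k\colon B_{k-1}\to B_k$, $k\geq0$, where*
$$B_{-1}=A,\qquad B_0=A[f]_{\mathcal O},\qquad B_{k+1}=B_k\big[\,u\,\square\,j_k^{\otimes n}\,\big]_{\mathcal O}.$$

*Proof.* Along with the sequence we construct maps $m_k\colon V\otimes B_{k-1}^{\otimes n}\to B_k$ extending $j_ka_{B_{k-1}}$. Put $m_0=j_0m_A$. Since $j_k$ is an $\mathcal O$-map, $m_k$ and $a_{B_k}$ together define a map
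$$V\otimes B_{k-1}^{\otimes n}\ \cup_{U\otimes B_{k-1}^{\otimes n}}\ U\otimes B_k^{\otimes n}\longrightarrow B_k .$$
Attach $u\square j_k^{\otimes n}$ along this map, and let $m_{k+1}\colon V\otimes B_k^{\otimes n}\to B_{k+1}$ be the new cell. By construction, $m_{k+1}$ extends both $j_{k+1}a_{B_k}$ and $j_{k+1}m_k$. Tensor powers preserve sequential colimits, so the $m_k$ make $B_\infty=\operatorname{colim}B_k$ a $\mathcal P$-algebra.

Let $X$ be a $\mathcal P$-algebra. Call an $\mathcal O$-map $h\colon B_k\to X$ *compatible* if
$$h\,m_k=m_X\circ\big(V\otimes(hj_k)^{\otimes n}\big).$$
A compatible $h$ has exactly one compatible extension to $B_{k+1}$. Indeed, the value on the new cell must be $m_X\circ(V\otimes h^{\otimes n})$. This value has the required restriction to $V\otimes B_{k-1}^{\otimes n}$ by compatibility, and to $U\otimes B_k^{\otimes n}$ because $h$ is an $\mathcal O$-map.

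An $\mathcal O$-map $B_\infty\to X$ is a $\mathcal P$-map exactly when all its restrictions are compatible. So $\mathcal P$-maps $B_\infty\to X$ correspond to compatible maps $B_0\to X$. These are the $\mathcal O$-maps $A[f]_{\mathcal O}\to X$ whose restriction to $A$ is a $\mathcal P$-map. This is the universal property of $A[f]_{\mathcal P}$. ∎

We now apply this to pairs of algebras. The **$\mathcal O$-extensions** are the smallest class of maps that contains $A\to A[f]_{\mathcal O}$ for all good cofibrations $f$, and is closed under transfinite composition and retracts under the source.

A pair $A$ is **$\mathcal O$-stable** if, for all $\mathcal O$-extensions $A\to B$ and $B\to B'$, the map $B\to B'$ is a good cofibration. A stable pair is good, and its extensions are stable.

**Proposition 3.2.** *Let $\mathcal O\to\mathcal P$ be a cofibration, and let $A$ be a pair of $\mathcal P$-algebras that is $\mathcal O$-stable. Then every $\mathcal P$-extension out of $A$ is an $\mathcal O$-extension. Consequently $A$ is $\mathcal P$-stable.*

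*Proof.* Stability passes along $\mathcal O$-extensions, and transfinite composites are computed in $\mathcal C$. So it suffices to show that $A\to A[f]_{\mathcal P}$ is an $\mathcal O$-extension, for every such $A$ and every good cofibration $f$.

*One cell.* Let $\mathcal P$ be as in Lemma 3.1, with $u$ a cofibration. We show that $A[f]_{\mathcal O}\to A[f]_{\mathcal P}$ is an $\mathcal O$-extension. If $n=0$, each $u\square j_k^{\otimes0}$ is invertible and there is nothing to prove.

Let $n\ge1$, and suppose that $j_0,\dots,j_k$ are $\mathcal O$-extensions, as $j_0$ is. By stability, $j_k$ is a good cofibration, and hence so is $j_k^{\otimes n}$. By Lemma 2.2, the pushout of $u\square j_k^{\otimes n}$ to $B_k$ is a good cofibration. So $j_{k+1}$ is an $\mathcal O$-extension, and the claim follows by induction.

*Cell complexes.* Let $\mathcal O=\mathcal O_0\to\dots\to\mathcal O_\lambda=\mathcal P$ be a transfinite composite of single cell attachments. Assume the proposition for $\mathcal O\to\mathcal O_\alpha$ for all $\alpha<\lambda$.

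Put $D_\alpha=A[f]_{\mathcal O_\alpha}$. For a limit ordinal $\beta$, the colimit of the $D_\alpha$ with $\alpha<\beta$ carries compatible $\mathcal O_\alpha$-actions. It is therefore an $\mathcal O_\beta$-algebra, and it has the universal property of $D_\beta$. So the sequence is continuous.

For $\alpha<\lambda$, the pair $A$ is $\mathcal O_\alpha$-stable by assumption. By the one-cell case, $D_\alpha\to D_{\alpha+1}$ is an $\mathcal O_\alpha$-extension. If $A\to D_\alpha$ is an $\mathcal O$-extension, then $D_\alpha$ is $\mathcal O$-stable, and our assumption makes $D_\alpha\to D_{\alpha+1}$ an $\mathcal O$-extension. By induction on $\alpha$, the map $A\to D_\lambda$ is an $\mathcal O$-extension.

*Retracts.* Let $\mathcal P$ be a retract, under $\mathcal O$, of a relative cell complex $\mathcal P'$. View $A$ as a $\mathcal P'$-algebra through the retraction. The universal properties give $\mathcal O$-maps $A[f]_{\mathcal P}\to A[f]_{\mathcal P'}\to A[f]_{\mathcal P}$ under $A$ whose composite is the identity. ∎

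**Corollary 3.3.** *Suppose that every good pair of $\mathcal O$-algebras is $\mathcal O$-stable. Then the conclusions of Theorem A about $\psi$ and $\varphi$ hold for every cofibration $\mathcal O\to\mathcal P$.*

*Proof.* The good pair $\varphi$ is $\mathcal P$-stable by Proposition 3.2. Suppose first that $\psi$ is a transfinite composite of maps $A_\alpha\to A_\alpha[f_\alpha]_{\mathcal P}$, with each $f_\alpha$ a cofibration. The pairs
$$\Phi_\alpha=(A_\alpha\to A'\cup_AA_\alpha)$$
form a continuous sequence with $\Phi_0=\varphi$ and $\Phi_{\alpha+1}=\Phi_\alpha[f_\alpha]_{\mathcal P}$.

If $\Phi_\alpha$ is a $\mathcal P$-extension of $\varphi$, it is good, so $\Phi_{\alpha+1}$ is a $\mathcal P$-extension by Lemma 2.2. Hence $\varphi\to(B\to A'\cup_AB)$ is a $\mathcal P$-extension. Passing to retracts, this holds for every cofibration $\psi$.

By stability, this map of pairs is a good cofibration. That gives both conclusions; for the first, take $\varphi$ to be the identity. ∎

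For the initial operad we have $A[f]=A\cup f$, and the hypothesis of Corollary 3.3 follows from Lemma 2.1(b). So the left properness theorem is now proved for all cofibrant operads.

## 4. Proof of Theorem A

### Enveloping functors

The coproduct of algebras $A[X]:=A\sqcup FX$ is the reflexive coequalizer of
$$F(FA\sqcup X)\rightrightarrows F(A\sqcup X).\tag{1}$$
Both algebra maps are the identity on $X$. On $FA$, one is the action $FA\to A$ and the other is the canonical map $FA\to F(A\sqcup X)$.

Take $X=\coprod_sX_s$ and expand the tensor powers. Both maps preserve the word formed by the factors $X_s$. So the coequalizer splits according to words:
$$A\Big[\coprod_sX_s\Big]=\coprod_{n\ge0}\ \coprod_{s_1,\dots,s_n}\mathcal O_A(X_{s_1},\dots,X_{s_n}).\tag{2}$$
This defines the enveloping functors, by the same coequalizer as in [M3, §2]. They preserve colimits in each variable, and for $n=0$ we get $A$. Explicitly, $\mathcal O_A(X_1,\dots,X_n)$ is a quotient of
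$$\coprod_{p_0,\dots,p_n\ge0}\mathcal O(n+p_0+\dots+p_n)\otimes A^{\otimes p_0}\otimes X_1\otimes A^{\otimes p_1}\otimes\dots\otimes X_n\otimes A^{\otimes p_n}.\tag{3}$$

A variable $X_i=A$ can be *absorbed*, by counting it among the other factors $A$ in (3). This lifts to the source of (1) through the unit $A\to FA$. It therefore induces a map to the enveloping functor with that variable omitted.

### The three examples

For the initial operad, $\mathcal O_A(X)=X$, and the functors with $n\ge2$ are constant at $\varnothing$.

For $\mathtt{uAss}$, the part of (1) belonging to the word $X_1\cdots X_n$ is the tensor product of $n+1$ copies of $FFA\rightrightarrows FA$, separated by the $X_i$. The coequalizer $FFA\rightrightarrows FA\to A$ is split, so
$$\mathtt{uAss}_A(X_1,\dots,X_n)=A\otimes X_1\otimes A\otimes\dots\otimes X_n\otimes A.$$
For $\mathtt{Ass}$ and $n\ge1$, the same argument gives this formula with $\mathbb I\sqcup A$ in place of $A$.

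In each example the functors are coproducts of tensor products of the $X_i$ and copies of $A$. So (E1) and (E2) follow from Lemma 2.1 and the pushout-product axiom.

### The pushout filtration

The next lemma goes back to Schwede and Shipley [SS] for monoids. For operads it is [Ha, Proposition 7.32], and in our setting it is the corrected Lemma 8.1 of [M3]. We give a direct proof.

**Lemma 4.1.** *For $f\colon Y\to Z$ attached along $g\colon Y\to A$, the object $A[f]$ is the colimit of a natural sequence $A=A_0\to A_1\to\cdots$ in $\mathcal C$. The map $A_{t-1}\to A_t$ is a pushout of the corner map of the $t$-cube $\mathcal O_A(f,\dots,f)$.*

*Proof.* The algebra $A[f]$ is the reflexive coequalizer of
$$d_f,d_g\colon A[Y\sqcup Z]\rightrightarrows A[Z].$$
These maps are the identity on $A$ and $Z$, and are $f$ and $g$ respectively on $Y$. By (2), the source is the coproduct of the objects $\mathcal O_A(w)$ over all words $w$ in $Y$ and $Z$.

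For a set $I$ of positions of $w$ occupied by $Y$, let $\rho_I\colon\mathcal O_A(w)\to\mathcal O_A(w\setminus I)$ apply $g$ at these positions and absorb them. On $\mathcal O_A(w)$, the map $d_f$ applies $f$ to every $Y$, and $d_g$ is $\rho_I$ for $I$ the set of all $Y$-positions. Neither map lengthens words. Let $A_t$ be the coequalizer obtained by restricting source and target to words of length at most $t$. Then $A_0=A$ and $\operatorname{colim}A_t=A[f]$.

For a word $w\ne Z^t$ of length $t$, the map $d_g$ induces $\psi_w\colon\mathcal O_A(w)\to A_{t-1}$. By definition, $A_t$ is obtained from $A_{t-1}\sqcup\mathcal O_A(Z^t)$ by identifying each $\psi_w$ with $d_f\colon\mathcal O_A(w)\to\mathcal O_A(Z^t)$. This is the asserted pushout, provided that the $\psi_w$ form a cocone on the cube with its last vertex removed.

To check this, let $e\colon\mathcal O_A(w)\to\mathcal O_A(w')$ be a map in the cube, with $w'\ne Z^t$. Let $I\neq\emptyset$ be the set of $Y$-positions of $w'$. From (3) we read off
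$$d_g\,e=d_f\,\rho_I\qquad\text{and}\qquad d_g=d_g\,\rho_I\qquad\text{on }\mathcal O_A(w).$$
The word $w\setminus I$ has length less than $t$, so the two right-hand sides agree in $A_{t-1}$. Hence $\psi_{w'}e=\psi_w$. ∎

**Proposition 4.2.** *If $\mathcal O$ is excellent, every good pair of $\mathcal O$-algebras is stable.*

*Proof.* By Lemma 2.1(b), it suffices to show that $A\to A[f]$ is a good cofibration for every good pair $A$ and good cofibration $f$. Lemma 4.1 and (E1) give the following.

> $(*)$ Attaching a (trivial) cofibration between good objects to a good algebra yields a (trivial) cofibration in $\mathcal C$.

It remains to show that both maps $A^0[f^0]\to A^1[f^0]\to A^1[f^1]$ are weak equivalences.

For the first, compare the filtrations of Lemma 4.1. By (E1), (E2) and Lemma 2.1(c), the corner maps at each stage form a good cofibration. Now apply Lemma 2.1(b).

For the second, consider the functor $H(Z)=A^1[A^1\to Z]$ on the undercategory $A^1/\mathcal C$. For a map $k\colon Z\to Z'$ we have $H(Z')=H(Z)[k]$. By $(*)$ and Ken Brown's lemma, $H$ preserves weak equivalences between cofibrant objects of $A^1/\mathcal C$. Apply it to $A^1\cup f^0\to A^1\cup f^1$, which is a weak equivalence by Lemma 2.1(b). ∎

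The three examples, Proposition 4.2 and Corollary 3.3 prove **Theorem A** in both cases. ∎

## 5. Proof of Theorem B

In this section good means cofibrant. We apply Proposition 3.2 in a graded category, where the enveloping functors are components of a coproduct $A[X]$. This adapts the known description of an enveloping operad as a coproduct of left modules; see [Pe, 5.15–5.16].

### Flat pairs

Write $E\langle f_1,\dots,f_n\rangle$ for the corner map of a cube $E(f_1,\dots,f_n)$. Call a pair $A$ of $\mathcal O$-algebras *flat* if the following hold for all $n\ge0$.

- **(F1)** The map $\mathcal O_{A^i}\langle f_1,\dots,f_n\rangle$ is a cofibration, for $i=0,1$ and all cofibrations $f_j\colon Y_j\to Z_j$ between cofibrant objects.
- **(F2)** The pair $\mathcal O_A(X_1,\dots,X_n)$ is good for all good pairs $X_j$.

Every latching map of $\mathcal O_{A^i}(f_1,\dots,f_n)$ is a corner map with some of the $f_j$ replaced by $\varnothing\to Y_j$. So (F1) says that these cubes are good. By Lemma 2.1(c), if $A$ is flat and the $f_j$ are good cofibrations, then $\mathcal O_A\langle f_1,\dots,f_n\rangle$ is a good cofibration.

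*An operad is excellent exactly when all good pairs of its algebras are flat.* Indeed, (E1) gives (F1), and (F2) follows from (E1), (E2) and Ken Brown's lemma in each variable. Conversely, only the triviality clause of (E1) needs proof. If $f_j$ is trivial, then $\mathrm{id}_{Y_j}$ and $f_j$ are the two components of a good cofibration. So a corner map involving $f_j$ is weakly equivalent to the one with $\mathrm{id}_{Y_j}$ in its place, and the latter is an isomorphism.

### The graded category

Let $M$ be the poset of words in letters $\sigma_1,\tau_1,\sigma_2,\tau_2,\dots$, ordered letterwise by $\sigma_j<\tau_j$. The words below a given word form a cube. Give $\mathcal C'=\mathcal C^M$ the model structure for diagrams on a direct category. Embed $\mathcal C$ in $\mathcal C'$ as the diagrams concentrated at the empty word.

A functor $E\colon\mathcal C^n\to\mathcal C$ that preserves colimits in each variable extends to $\mathcal C'$ by
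$$E(X_1,\dots,X_n)(w)=\coprod_{w=w_1\cdots w_n}E\big(X_1(w_1),\dots,X_n(w_n)\big).\tag{4}$$
Write $\ell_w$ for the relative latching map at $w$. For maps $\alpha_j$ in $\mathcal C'$ we have
$$\ell_w\,E\langle\alpha_1,\dots,\alpha_n\rangle=\coprod_{w=w_1\cdots w_n}E\langle\ell_{w_1}\alpha_1,\dots,\ell_{w_n}\alpha_n\rangle.\tag{5}$$
To see this, view the restriction of $\alpha_j$ to the words $\le w_j$ as a cube of one more dimension. Applying $E$ to these $n$ cubes gives one large cube. Since colimits commute, its corner map can be formed in stages, in any order of the directions. The corresponding summands on the two sides of (5) are two such orders.

For $E=\otimes$, formula (4) is Day convolution, which makes $\mathcal C'$ biclosed monoidal. Formula (5) gives the pushout-product axiom. The central action of $\mathcal V$ extends componentwise. Thus everything proved for $\mathcal C$ applies to $\mathcal C'$. For an algebra in $\mathcal C$, the enveloping functors in $\mathcal C'$ are the extensions (4) of those in $\mathcal C$, by their definition.

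**Lemma 5.1.** *Let $A$ be a pair of $\mathcal O$-algebras in $\mathcal C$.*

(a) *If $A$ is flat in $\mathcal C$, it is flat in $\mathcal C'$.*

(b) *If $A$ is flat and $f$ is a good cofibration, then $A\to A[f]$ is a good cofibration.*

(c) *If $A[X]$ is good for every good pair $X$ in $\mathcal C'$, then $A$ is flat in $\mathcal C$.*

*Proof.* (a) The relative latching maps of a cofibration between cofibrant diagrams are cofibrations between cofibrant objects. So (5) gives (F1), and with it the cofibrancy required in (F2). The weak equivalence in (F2) follows from (4).

(b) Apply Lemmas 4.1 and 2.1(b).

(c) Given good cofibrations $f_1,\dots,f_n$ in $\mathcal C$, define $X$ by $X(\sigma_j\to\tau_j)=f_j$ for $j\le n$, and $X=\varnothing$ elsewhere. This is a good pair in $\mathcal C'$. By (2) and (4), the restriction of $A[X]$ to the words $\le\tau_1\cdots\tau_n$ is $\mathcal O_A(f_1,\dots,f_n)$. This is therefore a vertexwise weak equivalence between good cubes, which gives (F1) and (F2). ∎

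**Lemma 5.2.** *Flat pairs are stable.*

*Proof.* Let $A$ be flat, $f$ a good cofibration in $\mathcal C$, and $X$ a good pair in $\mathcal C'$. The pair
$$A[f][X]=A[f\sqcup(\varnothing\to X)]$$
is good by Lemma 5.1(a) and (b). So $A[f]$ is flat by (c).

This argument also applies with $\mathcal C'$ in place of $\mathcal C$ and $\varnothing\to X$ in place of $f$. It shows that $A[X]$ is flat in $\mathcal C'$. By (b), the map $A[X]\to A[X][f]=A[f][X]$ is a good cofibration.

Now consider the following property of a map $A\to B$: if $A$ is flat, then $A[X]\to B[X]$ is a good cofibration for every good pair $X$ in $\mathcal C'$. In that situation $B$ is flat too, by (c). We have just proved the property for cell attachments. By Lemma 2.1(b) it passes to transfinite composites and retracts, so all extensions have it.

Thus every extension out of a flat pair has flat target. Taking $X=\varnothing$ shows that it is a good cofibration. ∎

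*Proof of Theorem B.* Let $A$ be a good pair of $\mathcal P$-algebras in $\mathcal C$. It is $\mathcal O$-flat because $\mathcal O$ is excellent. By Lemmas 5.1(a) and 5.2, it is $\mathcal O$-stable in $\mathcal C'$. By Proposition 3.2, it is $\mathcal P$-stable in $\mathcal C'$. Hence $A[X]_{\mathcal P}$ is good for every good pair $X$ in $\mathcal C'$. By Lemma 5.1(c), $A$ is $\mathcal P$-flat. So $\mathcal P$ is excellent. ∎
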